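\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large\bf Hunt's hypothesis (H) for L\'evy processes:}
\centerline{\Large\bf removal of the Gaussian part and two integral tests}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\quad Let $X$ be a L\'evy process on $\R^n$ with L\'evy-Khintchine exponent $\psi=(a,A,\mu)$. First, we prove that $X$ satisfies Hunt's hypothesis (H) if and only if its projection onto the kernel of $A$ does. No condition is imposed on $\mu$, and no densities are assumed. Second, let $D(s)$ be the distance from $is$ to the range of $\psi$, and let ${\cal I}_p=\int_1^\infty (D(s)/s)^p\,ds/s$. We prove that every semipolar set is essentially polar if ${\cal I}_1=\infty$, and that (H) fails if ${\cal I}_{1/2}<\infty$. Finally, we show that the exponents $1$ and $1/2$ are both optimal.

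\section{Introduction and main results}

A Markov process satisfies Hunt's hypothesis (H) if all its semipolar sets are polar. Under duality assumptions, (H) is equivalent to the bounded maximum principle and to several other principles of potential theory; see Blumenthal and Getoor \cite[Chapter VI]{BG68} and the survey \cite{HS21}. Getoor conjectured that (H) holds for all L\'evy processes apart from very asymmetric ones, such as uniform motion. This paper is about where the exceptions lie.

Let $X$ be a L\'evy process on $\R^n$ with $X_0=0$ and $E[e^{i\langle z,X_t\rangle}]=e^{-t\psi(z)}$, where
$$
\psi(z)=i\langle a,z\rangle+\frac12\langle z,Az\rangle+\int_{\R^n}\left(1-e^{i\langle z,x\rangle}+i\langle z,x\rangle1_{\{|x|<1\}}\right)\mu(dx).
$$
We write $P^x$ for the law of $x+X$, $|F|$ for the Lebesgue measure of $F$, and $\sigma_F=\inf\{t>0:X_t\in F\}$. A nearly Borel set $F$ is \emph{polar} if $P^x(\sigma_F<\infty)=0$ for all $x$, \emph{essentially polar} if this holds for almost all $x$, and \emph{thin} if $P^x(\sigma_F=0)=0$ for all $x$. Subsets of such sets receive the same names. A \emph{semipolar} set is a countable union of thin sets. If $X$ has resolvent densities, then essentially polar sets are polar (Hawkes \cite{Ha79}).

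We recall the work closest to ours. Kanda \cite{Ka76} and Forst \cite{F75} obtained (H) from the condition $|\im\psi|\le M(1+\re\psi)$ when $X$ has bounded continuous transition densities. Rao \cite{R88} assumed only resolvent densities and replaced $M$ by $f(1+\re\psi)$, where $f$ is increasing and $\int^\infty du/(uf(u))=\infty$. Hu, Sun and Zhang \cite{HSZ15} and Hu and Sun \cite{HS16} weakened this condition further. They also gave criteria for (H) in terms of all measures of finite energy.

Hu and Sun \cite[Theorems 1.1 and 1.2]{HS12} proved (H) for non-degenerate $A$. For degenerate $A$ they assumed that
\begin{equation}\label{fin}
\mu(\R^n\setminus\sqrt A\R^n)<\infty,
\end{equation}
and showed that (H) is then equivalent to the following condition:

\smallskip
\noindent (S)\qquad $-a-\int_{\{x\notin\sqrt A\R^n:\,|x|<1\}}x\,\mu(dx)$ belongs to $\sqrt A\R^n$.
\smallskip

\noindent Later they showed that (H) passes to projections \cite[Lemma 3.4]{HS18}. Recently Sun \cite{S1,S2} constructed driftless subordinators with smooth densities that fail (H). He also showed that (H) is preserved neither by independent sums nor by products.

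Our first result removes the assumption (\ref{fin}).

\begin{thm}\label{t1}
Let $X$ be any L\'evy process on $\R^n$, and let $Y$ be its orthogonal projection onto $\ker A$. Then $X$ satisfies (H) if and only if $Y$ satisfies (H).
\end{thm}

If $A$ is non-degenerate, then $Y=0$. Under (\ref{fin}), $Y$ is a compound Poisson process plus a drift, and the drift vanishes exactly when (S) holds. So Theorem \ref{t1} contains the two results on (H) quoted from \cite{HS12}. In general it reduces Getoor's problem to processes without Gaussian part. It also gives the following extension of \cite[Theorems 3.1 and 3.2]{HS18}.

\begin{cor}\label{c1}
Let $X_1$ and $X_2$ be independent L\'evy processes on $\R^n$. If $X_1$ satisfies (H), and $X_2$ satisfies (\ref{fin}) and (S), then $X_1+X_2$ satisfies (H). In particular, $X_2$ may be any centered Brownian motion, degenerate or not.
\end{cor}

The next result also applies when $A=0$. For $s\in\R$ and $p>0$, define
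$$
D(s):=\inf_{z\in\R^n}|\psi(z)-is|,\qquad {\cal I}_p:=\int_1^\infty\left(\frac{D(s)}{s}\right)^p\frac{ds}{s}.
$$
The function $D$ is even and $0\le D(s)\le|s|$, so ${\cal I}_1\le{\cal I}_{1/2}$.

\begin{thm}\label{t2}
Let $X$ be any L\'evy process on $\R^n$.
\begin{itemize}
\item[(i)] If ${\cal I}_1=\infty$, then every semipolar set is essentially polar. If moreover $X$ has resolvent densities, then $X$ satisfies (H).
\item[(ii)] If ${\cal I}_{1/2}<\infty$, then some semipolar set is not essentially polar. In particular, $X$ fails (H).
\end{itemize}
\end{thm}

It is natural to hope that the condition ${\cal I}_1=\infty$ is also necessary for (H). This is false, and neither exponent can be changed.

\begin{thm}\label{t3}
There are L\'evy processes $X^{(1)}$ and $X^{(2)}$ on $\R$, both with transition densities, such that:
\begin{itemize}
\item[(i)] $X^{(1)}$ fails (H), although ${\cal I}_p=\infty$ for every $p<1$;
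\item[(ii)] $X^{(2)}$ satisfies (H), although ${\cal I}_p<\infty$ for every $p>1/2$.
\end{itemize}
Their distance functions satisfy $D^{(2)}(s)=o(D^{(1)}(s))$ as $s\to\infty$.
\end{thm}

\begin{rem}\rm
(i) Rao's condition gives $1+D(s)\ge \frac s2\min\{1,1/f(1+s)\}$, and hence ${\cal I}_1=\infty$. Thus Theorem \ref{t2}(i) contains the theorems of Kanda, Forst and Rao. As in \cite{HS16}, it is enough to control $\psi$ on a sequence of ranges of its values.

(ii) We know of no earlier general test on the range of $\psi$ that forces (H) to fail. Sun's estimates \cite[Proposition 3.2]{S1} and \cite[(4.7)]{S2} give $D(s)=O(s^{1-c})$ for some $c>0$. So the failure of (H) in the first theorem of each of those papers also follows from Theorem \ref{t2}(ii). In fact $D(s)=O(s/(\log s)^{2+c})$ would suffice.

(iii) We do not decide (H) when ${\cal I}_1<\infty={\cal I}_{1/2}$. By Theorem \ref{t3}, both outcomes occur there, and no criterion that is monotone in $D$ can separate them.
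\end{rem}

The word ``essentially'' cannot be deleted from Theorem \ref{t2}(i), even when $\psi$ is real. To see this, we transfer to the line an idea that Fitzsimmons \cite{Fi14} used for Brownian motion on Wiener space. An asymmetric example in the same spirit is given in \cite[\S1.1]{S2}.

\begin{pro}\label{p1}
There is a symmetric L\'evy process on $\R$ that fails (H).
\end{pro}

Section 2 contains lemmas on thin sets, on excessive functions and on space-time Brownian motion. The results above are proved in Section 3.

\section{Sparse sets, excessive functions and space-time Brownian motion}

\subsection{Standard facts}

Filtrations satisfy the usual conditions, and $c,C$ denote positive constants that may change from line to line. For a finite measure $\nu$ on $\R^n$, put $\hat\nu(z)=\int e^{i\langle z,x\rangle}\nu(dx)$. Its $\Lambda$-energy is
$$
I_\Lambda(\nu)=(2\pi)^{-n}\int\re\frac1{\Lambda+\psi(z)}\,|\hat\nu(z)|^2dz,\qquad\Lambda>0.
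$$
We use the following known results.

\begin{itemize}
\item[(F1)] A semipolar set is a.s.\ visited only countably often, so it has zero potential and zero Lebesgue measure. For a Borel set $F$, the set of points of $F$ that are not regular for $F$ is semipolar \cite[II.3]{BG68}. By the strong Markov property, this set is hit from $x$ if, with positive $P^x$-probability, $X$ visits $F$ exactly once in $(0,t]$ and does so before time $t$.
\item[(F2)] (Doob) Let $w$ be the lower limit of a sequence of $\alpha$-excessive functions. Then $w$ is $\alpha$-supermedian. Its $\alpha$-excessive regularization is at most $w$, and equals $w$ off a semipolar set \cite[II.3]{BG68}.
\item[(F3)] In the filtration generated by a L\'evy process and any independent initial data, every local martingale is a.s.\ continuous at all times at which the process is continuous. This follows from the representation theorem \cite[III.4.34]{JS03}.
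\item[(F4)] A compact set that carries a nonzero measure of finite energy is not essentially polar (\cite{Ha79}, \cite[Chapter II]{B96}).
\end{itemize}

For every compact set $F$ and every $\alpha>0$ we also have
\begin{equation}\label{saus}
\int E^x[e^{-\alpha\sigma_F}]\,dx<\infty .
\end{equation}
Indeed, let $F'$ be the $1$-neighborhood of $F$. The integrand is at most $CE^x\int_0^\infty e^{-\alpha t}1_{F'}(X_t)dt$, whose integral in $x$ is $C|F'|/\alpha$.

\subsection{Sparse sets}

Let $\alpha\ge1$. We call a compact set $K$ \emph{$\alpha$-sparse} if the Borel function $\varphi(x):=E^x[e^{-\alpha\sigma_K}]$ is at most $1/5$ on $K$. Such a set is thin. A thin nearly Borel set $F$ is the union, over integers $\alpha$, of the sets $F\cap\{x:E^x[e^{-\alpha\sigma_F}]\le1/5\}$, and compact subsets of these are sparse. Suppose that some semipolar set is non-polar, or is not essentially polar, or is charged by a given finite measure. By Hunt's approximation theorem \cite[I.10]{BG68} or inner regularity, some sparse set then has the same property.

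Fix an $\alpha$-sparse set $K$. The visits of $X$ to $K$ at positive times form a sequence $T_1<T_2<\cdots$, possibly finite, with no finite accumulation point. For $\beta\ge\alpha$, the strong Markov property gives
\begin{equation}\label{geo}
E^x\Big[\sum_{j>i}e^{-\beta(T_j-T_i)}\,\Big|\,{\cal F}_{T_i}\Big]\le\frac14\quad\mbox{on }\{T_i<\infty\}.
\end{equation}
Consequently,
\begin{equation}\label{mom}
E^x\sum_ie^{-\beta T_i}\le\frac54E^x[e^{-\beta\sigma_K}],\qquad E^x\Big(\sum_ie^{-\alpha T_i}\Big)^2\le2\varphi(x).
\end{equation}
Since $K$ has zero potential, the compensation formula shows that a.s.\ $X$ never jumps into $K$ or from $K$.

\begin{lem}\label{l1}
There is a finite measure $\nu$ on $K$ such that, a.s., for all Borel $f\ge0$,
\begin{equation}\label{rev}
\int dx\sum_{t>0}f(t,x+X_t)1_K(x+X_t)=\int_0^\infty\!\!\int f(t,y)\,\nu(dy)\,dt .
\end{equation}
It charges no essentially polar set, and its mass $|\nu|$ is positive if $K$ is not essentially polar. With $S(dz):=(2\pi)^{-n}|\hat\nu(z)|^2dz$, we have
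\begin{equation}\label{flat}
\frac{|\nu|}4\le\int\re\frac1{\beta+\psi(z)-is}\,S(dz)\le\frac{3|\nu|}4,\qquad\beta\ge\alpha,\ s\in\R.
\end{equation}
\end{lem}

\pf For a Borel set $F$, let $\Xi_t(F)=\int\#\{0<r\le t:x+X_r\in K\cap F\}\,dx$. This has finite mean by (\ref{saus}) and (\ref{mom}). By translation invariance of $dx$, the process $\Xi(F)$ has stationary independent increments. It is continuous because $|K|=0$. A continuous increasing process with independent increments is deterministic, so $\Xi_t(F)=t\nu(F)$ for a finite measure $\nu$. This gives (\ref{rev}) and the two assertions after it.

Now put $H(x)=\sum_{t>0}e^{-(\beta-is)t}1_K(x+X_t)$. By (\ref{rev}),
$$
\hat H(z)=\hat\nu(z)\int_0^\infty e^{-(\beta-is)t-i\langle z,X_t\rangle}dt .
$$
The mean square of the last integral is $\beta^{-1}\re(\beta+\psi(-z)-is)^{-1}$. By Plancherel's theorem, the integral in (\ref{flat}) therefore equals $\beta E\int|H|^2dx$. Expand $|H|^2$ as a double sum over visits. The diagonal terms contribute $|\nu|/(2\beta)$ to $E\int|H|^2dx$. By (\ref{geo}), the other terms contribute at most half of this in absolute value. \qed

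Let $L:=\{\varphi\le1/2\}$. The next lemma says that a path lies in $L$ just after a visit to $K$, and outside $L$ just before it.

\begin{lem}\label{l2}
(i) For $y\in K$, a.s.\ $y+X_s\in L$ for all small $s$. Moreover, $P(y+X_s\in L)\ge1/2$ if $e^{\alpha s}\le5/4$.

(ii) Let $\nu$ be any finite measure on $K$ that charges no essentially polar compact set. Then for $\nu$-a.e.\ $y$, a.s.\ $y-X_{s-}\notin L$ for all small $s>0$.
\end{lem}

\pf (i) The process $e^{-\alpha s}\varphi(y+X_s)$ is a right continuous supermartingale that starts at a value at most $1/5$.

(ii) Put $T_0=0$. On $[T_{i-1},T_i)$, the martingale $E^x[e^{-\alpha T_i}|{\cal F}_t]$ equals $e^{-\alpha t}\varphi(X_t)$. By (F3) it is continuous at $T_i$. Hence $\varphi(X_t)\to1$ as $t\uparrow T_i<\infty$.

Under $\int P^xdx$, the reversed path $(X_{t-s})_{0<s<t}$ has the law of $(x-X_{s-})_{0<s<t}$ under $dx\otimes P$. So for a.e.\ $x$, a.s., each visit of $x-X$ to $K$ is followed by a time interval on which $x-X_{s-}\notin L$. Let $F$ be a compact set of points $y\in K$ for which the assertion fails. By the strong Markov property, $x-X$ a.s.\ avoids $F$ for a.e.\ $x$. Reversing time again, we see that $F$ is essentially polar. Thus $\nu(F)=0$, and inner regularity completes the proof. \qed

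We write $d_{TV}(\xi,\xi')=\sup_F|P(\xi\in F)-P(\xi'\in F)|$. The following lemma is needed only for Theorem \ref{t3}.

\begin{lem}\label{l3}
Suppose that some semipolar set is not essentially polar. Then there are $c,h_0,R>0$ with the following property. For every small $h>0$ there is a set $G_h\subset\{|x|\le R\}$ with $|G_h|\ge ch$ such that
$$
d_{TV}(x+X_s,\,x'-X_s)\ge1/50\qquad\mbox{for }x,x'\in G_h,\ h\le s\le h_0.
$$
\end{lem}

\pf Take an $\alpha$-sparse set $K$ that is not essentially polar, and let $\nu$ and $S$ be as in Lemma \ref{l1}. Put $\beta=4/h$ and $u(x)=E^x\sum_ie^{-\beta T_i}$. By (\ref{rev}),
\begin{equation}\label{ug}
\int ug\,dx=\int\nu(dy)\int_0^\infty e^{-\beta t}E[g(y-X_t)]\,dt .
\end{equation}
In particular, $\int u\,dx=|\nu|/\beta$ and $\int u^2dx=\int|\beta+\psi|^{-2}dS$. By dominated convergence, $\int\re\psi\,|\beta+\psi|^{-2}dS\to0$ as $\beta\to\infty$. So (\ref{flat}) with $s=0$ gives $\int u^2dx\ge|\nu|/(5\beta)$ for large $\beta$. Since $u\le5/4$, the set $U=\{u\ge1/10\}$ satisfies $|U|\ge|\nu|/(16\beta)$.

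For $x\in U$, (\ref{mom}) gives $P^x(\sigma_K\le h)\ge0.08-e^{-4}\ge0.06$. If $e^{\alpha h_0}\le5/4$, then Lemma \ref{l2}(i) yields
$$
P(x+X_s\in L)\ge0.03\qquad\mbox{for }x\in U,\ h\le s\le h_0.
$$
Let $\zeta_r(x)=P(x-X_{s-}\in L\mbox{ for some }0<s\le r)$. By (\ref{ug}) and the Markov property,
$$
\limsup_{\beta\to\infty}\ \beta\int u\zeta_{h_0}dx\le\int\zeta_{2h_0}d\nu.
$$
By Lemma \ref{l2}(ii), we can fix $h_0$ so small that the right side is less than $10^{-5}|\nu|$. Then $|U\cap\{\zeta_{h_0}>0.01\}|\le|\nu|/(100\beta)$ for large $\beta$. If $K\subset\{|x|<R\}$, then (\ref{ug}) also gives $\beta\int_{|x|>R}u\,dx\to0$. Hence $G_h=U\cap\{\zeta_{h_0}\le0.01\}\cap\{|x|\le R\}$ has the required properties. \qed

\subsection{Regularity of excessive functions}

The next lemma is classical when there are resolvent densities \cite[VI.4]{BG68}. We need it without that assumption, and we replace duality by a two-parameter argument.

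\begin{lem}\label{l4}
Let $Y$ be a L\'evy process satisfying (H), and let $v$ be a bounded $\alpha$-excessive function, $\alpha>0$. Then a.s.\ $t\mapsto v(Y_t)$ is continuous at every $t>0$ at which $Y$ is continuous.
\end{lem}

\pf Let $Y',Y''$ be copies of $Y$, and let $\sigma,\tau$ be exponential variables with parameter $\alpha$, all four independent. Put $\Gamma(s,t)=Y'_s+Y''_t$. The process $s\mapsto e^{-\alpha s}v(\Gamma(s,\tau))$ is a bounded supermartingale in the filtration of $Y'$ with initial data $(\tau,Y'')$, and it tends to $0$. Let $C'$ be the increasing process in its Doob-Meyer decomposition. Define $C''$ in the same way from $t\mapsto e^{-\alpha t}v(\Gamma(\sigma,t))$.

Let $f_h=(v-e^{-\alpha h}P_hv)/h$, where $(P_h)$ is the semigroup of $Y$. By Meyer's approximation theorem \cite[Chapter VII]{DM82}, $\int_0^se^{-\alpha r}f_h(\Gamma(r,\tau))dr\to C'_s$ weakly in $L^1$ as $h\downarrow0$. The same holds for $C''$. We claim that
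\begin{equation}\label{swap}
E\int\Phi(s,\tau,Y',Y'')\,dC'_s=E\int\Phi(\sigma,t,Y',Y'')\,dC''_t
\end{equation}
for all measurable $\Phi\ge0$. For $\Phi=1_{\{s\le s_0,\,t\le t_0\}}g(Y',Y'')$ with $g$ bounded, both sides equal
$$
\lim_{h\downarrow0}\ \alpha E\Big[g(Y',Y'')\int_0^{s_0}\!\!\int_0^{t_0}e^{-\alpha(s+t)}f_h(\Gamma(s,t))\,dt\,ds\Big].
$$
The general case follows by a monotone class argument.

Let $\Phi$ be the indicator of the event $\liminf_jv(\Gamma((s-1/j)^+,t))>v(\Gamma(s,t))$. Condition on $(\sigma,Y')$, and put
$$
v_0=v(\cdot+Y'_\sigma),\qquad w=\liminf_jv(\cdot+Y'_{(\sigma-1/j)^+}).
$$
Translates of $v$ are excessive. By (F2) and (H), $w$ equals its regularization $\bar w$ off a polar set. For fixed $t$, the path $s\mapsto v(\Gamma(s,t))$ is c\`adl\`ag, so it is a.s.\ continuous at $\sigma$. Therefore, a.s., $\bar w(Y''_t)=w(Y''_t)=v_0(Y''_t)$ for a.e.\ $t$. Both $\bar w(Y'')$ and $v_0(Y'')$ are right continuous, so these equalities hold for all $t>0$. Thus the right side of (\ref{swap}) is zero.

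Suppose that $v(\Gamma(\cdot,\tau))$ jumps at a continuity time $s$ of $Y'$. By (F3), the jump equals $-e^{\alpha s}\Delta C'_s$. So $\Delta C'_s>0$ and $\Phi(s,\tau,Y',Y'')=1$. Since the left side of (\ref{swap}) is zero, a.s.\ there is no such $s$. Finally, $\Gamma(\cdot,\tau)$ has the law of $Y_{\tau+\cdot}$, and the independent variable $\tau$ takes arbitrarily small values. \qed

\subsection{Space-time Brownian motion}

In this subsection, energies and exceptional sets refer to the process $(t,B_t)$ on $\R\times\R^k$, where $B$ is a standard Brownian motion. Its exponent is $-i\tau+|\xi|^2/2$. The first step of the next proof is a form of a result of Rao \cite{R88} and Kanda \cite[Lemma 2.6]{Ka91}. The second step resembles the proof that jump sets of functions are rectifiable, as in \cite{DN21}.

\begin{lem}\label{l5}
Let $\nu$ be a finite measure on $\R\times\R^k$. Then $I_\Lambda(\nu)$ is decreasing in $\Lambda$. Suppose that $\nu$ has finite energy and $\lim_{\Lambda\to\infty}I_\Lambda(\nu)>0$. Then there is a compact set $G$ with $\nu(G)>0$ such that $G$ meets each line $\R\times\{x\}$ at most once and the $x$-marginal of $\nu|_G$ is absolutely continuous.
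\end{lem}

\pf Let $g_\Lambda(t,x)=e^{-\Lambda t}p_t(x)1_{\{t>0\}}$, where $p_t$ is the Brownian density. The function $u_\Lambda(w)=\int g_\Lambda(w'-w)\nu(dw')$ is integrable and $\Lambda$-excessive. Let $\rho_j$ be the centered Gaussian density on $\R^{1+k}$ with covariance $1/j$ times the identity. Fourier inversion gives
\begin{equation}\label{moll}
\int\rho_j*u_\Lambda\,d\nu\ \uparrow\ I_\Lambda(\nu)\qquad(j\to\infty).
\end{equation}
As $g_\Lambda\ge0$, the energy is decreasing in $\Lambda$, increasing in the measure, and superadditive on sums of positive measures.

\emph{Step 1: $\nu$ charges a semipolar set.} Fix $\Lambda$. If $\nu(F_m)\to0$, then Fatou's lemma gives $\liminf_mI_\Lambda(\nu|_{F_m^c})\ge I_\Lambda(\nu)$. Hence $I_\Lambda(\nu|_{F_m})\to0$ by superadditivity. Symmetrizing the kernel and applying the Cauchy-Schwarz inequality on the Fourier side, we get
$$
\int_F\rho_j*u_\Lambda\,d\nu\le2I_\Lambda(\nu|_F)^{1/2}I_\Lambda(\nu)^{1/2}.
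$$
So the functions $\rho_j*u_\Lambda$ are uniformly integrable for $\nu$. By the Dunford-Pettis and Mazur theorems, there are convex combinations $w_m$ of $\{\rho_j*u_\Lambda:j\ge m\}$ that converge in $L^1(\nu)$ and $\nu$-a.e.

The $w_m$ are $\Lambda$-excessive and converge to $u_\Lambda$ Lebesgue-a.e. Since the resolvent has densities, the regularization of $\liminf w_m$ is $u_\Lambda$. If $\nu$ charged no semipolar set, then (F2) and (\ref{moll}) would give $I_\Lambda(\nu)=\int u_\Lambda d\nu$ for every $\Lambda$. This tends to $0$ as $\Lambda\to\infty$ by dominated convergence, contrary to the assumption.

\emph{Step 2: the graph.} By Step 1, $\nu$ charges a sparse set $K$. By (F4), Lemma \ref{l2} applies to $\nu|_K$. So there are $h_0>0$ and a compact set $G\subset K$, with $\nu(G)>0$ and diameter at most $h_0$, such that
$$
P((t+s,x+B_s)\in L)\ge3/4,\qquad P((t-s,x-B_s)\in L)\le1/4
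$$
for all $(t,x)\in G$ and $0<s\le h_0$. Let $(t,x)$ and $(t+2s,x')$ belong to $G$, with $s>0$. Using the section of $L$ at time $t+s$, we find
$$
1/2\le d_{TV}(x+B_s,\,x'-B_s)\le|x-x'|/\sqrt{2\pi s}.
$$
Hence
\begin{equation}\label{graph}
|t-t'|\le2|x-x'|^2\qquad\mbox{for all }(t,x),(t',x')\in G .
\end{equation}

\emph{Step 3: the marginal.} For $r\le1$, convolve $g_1$ with the centered Gaussian density that has variance $r^4$ in time and $r^2$ in each space variable. The result is at least $cr^{-k}$ on $\{|t|\le2r^2,\ |x|\le r\}$. Its integral against $\nu\otimes\nu$, as a function of the difference of the two points, is at most $I_1(\nu)$. By (\ref{graph}), the $x$-marginal $m$ of $\nu|_G$ therefore satisfies $(m\otimes m)\{|x-x'|\le r\}\le Cr^k$. So the averages of $m$ over balls of radius $r/2$ are bounded in $L^2(dx)$ as $r\to0$, and $m$ has a density. \qed

\section{Proofs of the main results}

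\subsection{Proof of Theorem \ref{t1}}

Let $k$ be the rank of $A$. The case $k=0$ is trivial, and the case $k=n$ is \cite[Theorem 1.1]{HS12}. So assume $0<k<n$. After a linear change of coordinates,
$$
X=(W,Y),\qquad W=B+Z.
$$
Here $B$ is a standard Brownian motion on $\R^k$, independent of $V:=(Z,Y)$, and $V$ is a L\'evy process without Gaussian part. The processes $Z$ and $Y$ may be dependent. Let $({\cal F}_t)$ be the filtration of $(B,V)$.

If $F$ is thin and non-polar for $Y$, then $\R^k\times F$ is thin and non-polar for $X$. This is the known half of the theorem \cite[Lemma 3.4]{HS18}.

Conversely, suppose that $Y$ satisfies (H) and $X$ does not. Let $K$ be an $\alpha$-sparse non-polar set for $X$. From some starting point, $K$ is visited after some time $s>0$ with positive probability. Given $Y_s$, the variable $W_s$ has a density. So, after translating $K$, we may assume that
\begin{equation}\label{start}
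\int_{\R^k}P^{(x,0)}(\sigma_K<\infty)\,dx>0 .
\end{equation}
We will construct an excessive function for $Y$ that contradicts Lemma \ref{l4}.

\medskip
\noindent\emph{Step 1: a random measure.} For $y\in\R^{n-k}$, define a random measure on $(0,\infty)\times\R^k$ by
$$
\nu^y(f)=\int_{\R^k}dx_0\sum_{t>0}e^{-\alpha t}f(t,x_0+W_t)\,1_K(x_0+W_t,y+Y_t),
$$
and put $\nu=\nu^0$. For a Borel set $Q\subset\R^k$, let $v_Q(y)=E[\nu^y((0,\infty)\times Q)]$. This function is bounded, by (\ref{mom}) and by (\ref{saus}) applied to $W$ and the projection of $K$. Translation invariance of $dx_0$ shows that $v_Q$ is $\alpha$-excessive for $Y$ and that
\begin{equation}\label{pot}
E[\nu((t,\infty)\times Q)\,|\,{\cal F}_t]=e^{-\alpha t}v_Q(Y_t).
\end{equation}
Since $X$ never jumps into $K$, a.s.\ $\nu$ does not charge the jump times of $V$.

We claim that $\nu$ is a.s.\ a function of $V$. The value $\nu((s,t]\times Q)$ depends on $B$ only through its increments on $[s,t]$. So, given $V$, the increasing process $t\mapsto\nu((0,t]\times Q)$ has independent increments. Its jump at time $t$ is $e^{-\alpha t}|\{x\in Q:(x,Y_t)\in K\}|$, which is determined by $V$. Its continuous part has independent increments, so it is also determined by $V$. This proves the claim.

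\medskip
\noindent\emph{Step 2: $\nu$ satisfies the assumptions of Lemma \ref{l5} with positive probability.} For $\xi\in\R^k$ and $\Lambda\ge1$, put
$$
\nu_\xi(dt)=\int e^{i\langle\xi,x\rangle}\nu(dt,dx),\qquad\lambda=\Lambda+|\xi|^2/2,\qquad e_t=e^{i\langle\xi,Z_t\rangle},
$$
$$
R_t=\int_{(0,t]}e^{-\lambda(t-s)}\nu_\xi(ds),\qquad R'_t=e_t\int_{(0,t]}e^{-\lambda(t-s)}\bar e_s\,\nu_\xi(ds).
$$
By Plancherel's theorem in time, the energy of $\nu$ for space-time Brownian motion is
$$
I_\Lambda(\nu)=(2\pi)^{-k}\int d\xi\ \lambda\int_0^\infty|R_t|^2dt .
$$
Let $J_\Lambda$ be the same expression with $R'$ in place of $R$. We first estimate $J_\Lambda$ and then compare it with $I_\Lambda(\nu)$.

Let $T_i$ be the visits of $(x_0,0)+X$ to $K$. The function $x_0\mapsto\sum_{T_i\le t}e^{-\alpha T_i-\Lambda(t-T_i)}$ has Fourier transform $\int_{(0,t]}e^{-\Lambda(t-s)-i\langle\xi,W_s\rangle}\nu_\xi(ds)$. Apply Plancherel's theorem, multiply by $2\Lambda$, and integrate in $t$. This gives
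\begin{align*}
&\int dx_0\sum_{i,j}e^{-\alpha(T_i+T_j)-\Lambda|T_i-T_j|}\\
&\qquad=(2\pi)^{-k}\int d\xi\iint e^{-\Lambda|s-s'|-i\langle\xi,W_s-W_{s'}\rangle}\nu_\xi(ds)\overline{\nu_\xi(ds')}.
\end{align*}
For each $\xi$, the inner double integral is nonnegative. Take conditional expectations given $V$. By Step 1, this replaces $e^{-i\langle\xi,B_s-B_{s'}\rangle}$ by $e^{-|\xi|^2|s-s'|/2}$, so the right side becomes $2J_\Lambda$. On the left, the terms with $i=j$ and (\ref{start}) give a lower bound, while (\ref{mom}) and (\ref{saus}) give an upper bound. Thus
\begin{equation}\label{Jb}
0<c\le E[J_\Lambda]\le C<\infty\qquad\mbox{for all }\Lambda\ge1.
\end{equation}

Let $\chi=\chi(\xi)$ be the exponent of $Z$. By It\^o's formula, $de_t=e_{t-}(dM_t-\chi\,dt)$, where $M$ is a complex martingale with $\langle M,\bar M\rangle_t=2t\re\chi$. The measure $\nu_\xi$ is adapted and has no atoms at the jump times of $Z$. So the product rule gives
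$$
dR'_t=-\lambda R'_t\,dt+R'_{t-}(dM_t-\chi\,dt)+\nu_\xi(dt).
$$
Since $dR_t=-\lambda R_t\,dt+\nu_\xi(dt)$, we obtain
$$
R'_t-R_t=\int_0^te^{-\lambda(t-s)}R'_{s-}(dM_s-\chi\,ds).
$$
Write $\|R\|^2=E\int_0^\infty|R_t|^2dt$. By (\ref{Jb}), $\|R'\|<\infty$ for a.e.\ $\xi$. Young's inequality and the It\^o isometry yield
$$
\|R'-R\|\le\left(|\chi|/\lambda+\sqrt{\re\chi/\lambda}\right)\|R'\| .
$$
As $Z$ has no Gaussian part, $\chi(\xi)=o(|\xi|^2)$ at infinity. For all large $\Lambda$, the factor in parentheses is therefore at most $1/2$, uniformly in $\xi$. For such $\Lambda$,
$$
\tfrac14E[J_\Lambda]\le E[I_\Lambda(\nu)]\le\tfrac94E[J_\Lambda].
$$
Hence $\nu$ has finite energy a.s. By monotonicity in $\Lambda$ and dominated convergence, $\lim_\Lambda I_\Lambda(\nu)>0$ with positive probability.

\medskip
\noindent\emph{Step 3: freezing the Gaussian coordinate.} Split $\nu$ into a part with singular $x$-marginal and a part with absolutely continuous $x$-marginal. Disintegrate the latter as $dH^x_t\,dx$, with $H^x$ increasing, right continuous and zero at $0$. Let $Q_j(x)$ be the dyadic cube of side $2^{-j}$ that contains $x$. By Lebesgue's differentiation theorem, for a.e.\ $x$,
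\begin{equation}\label{diff}
H^x_t=\lim_j2^{jk}\nu((0,t]\times Q_j(x))\qquad\mbox{for all rational }t>0 .
\end{equation}
This formula provides a jointly measurable adapted version of $H$.

By Step 2 and Lemma \ref{l5}, with positive probability $\nu$ dominates a nonzero measure of the form $f(x)\delta_{T(x)}(dt)\,dx$. On this event, $H^x$ has a jump for all $x$ in a set of positive measure. By Fubini's theorem, we can therefore fix a nonrandom $x$ with the following properties:
\begin{itemize}
\item[(a)] (\ref{diff}) holds a.s., and $E[H^x_\infty]<\infty$;
\item[(b)] with positive probability, $H^x$ jumps at a time at which $V$ is continuous;
\item[(c)] the function $w:=\liminf_j2^{jk}v_{Q_j(x)}$ is finite at $0$.
\end{itemize}
For (b) we use that $\nu$ does not charge the jump times of $V$. For (c) we differentiate the finite measure $Q\mapsto v_Q(0)$.

Let $v$ be the $\alpha$-excessive regularization of $w$. By (F2) and (H) for $Y$, a.s.\ $v(Y_t)=w(Y_t)$ for all $t>0$. For rational $0<s<t$, we get from (\ref{pot}), (\ref{diff}) and Fatou's lemma that
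$$
e^{-\alpha s}v(Y_s)\ge E\left[H^x_t-H^x_s+e^{-\alpha t}v(Y_t)\,\big|\,{\cal F}_s\right].
$$
Thus $e^{-\alpha t}v(Y_t)+H^x_t$, $t>0$, is an integrable right continuous supermartingale. By the Doob-Meyer decomposition and (F3), it has no upward jump at a continuity time of $V$. By (b), with positive probability $v(Y)$ jumps downward at a continuity time of $Y$. The same is then true of $v\wedge m$ for a large constant $m$. This contradicts Lemma \ref{l4}. \qed

\subsection{Proof of Corollary \ref{c1}}

Let $A_1,A_2$ be the Gaussian covariances, and let $\pi$ be the projection onto $\ker(A_1+A_2)=\ker A_1\cap\ker A_2$. The process $\pi X_1$ satisfies (H) by \cite[Lemma 3.4]{HS18}. The process $\pi X_2$ is compound Poisson or zero. Adding an independent compound Poisson process preserves (H) \cite[Theorem 3.1]{HS18}. So $\pi(X_1+X_2)$ satisfies (H), and Theorem \ref{t1} applies. \qed

\subsection{Proof of Theorem \ref{t2}}

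The L\'evy-Khintchine formula and the Cauchy-Schwarz inequality give
$$
|\psi(z+z')-\psi(z)-\psi(z')|\le2\sqrt{\re\psi(z)\re\psi(z')}.
$$
Since $\re\psi(z)\le|\psi(z)-is|$, it follows that
\begin{equation}\label{sub}
\sqrt{D(s+s')}\le\sqrt{D(s)}+\sqrt{D(s')}.
\end{equation}

\noindent(i) Suppose that ${\cal I}_1=\infty$ and that some semipolar set is not essentially polar. Take an $\alpha$-sparse set that is not essentially polar, and let $\nu\ne0$ and $S$ be as in Lemma \ref{l1}. Put $w=\alpha+\psi(z)$ and $q(z)=\re(1/w)$, and define
$$
F(R)=\int_1^R\frac{D(s)}{s^2}\,ds,\qquad F_z(R)=\int_1^R\re\frac1{w-is}\,\frac{D(s)}{s^2}\,ds .
$$
By (\ref{flat}), $q$ is $S$-integrable and
\begin{equation}\label{low}
|\nu|/4\le\int\frac{F_z(R)}{F(R)}\,S(dz)\qquad\mbox{for large }R.
\end{equation}

We claim that $F_z(R)\le Cq(z)(1+F(R))$. The values of $s$ with $|w-is|\ge|w|/2$ contribute at most $4q(z)F(R)$. For the other values, $s>|w|/2$, and $r:=s-\im w$ satisfies $|r|<R$. Since $D(\im w)\le\re w$, (\ref{sub}) gives $D(s)\le2\re w+2D(r)$. As $\re w\ge1$, these values contribute at most
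$$
\frac4{|w|^2}\int_{-R}^R\frac{\re w\,(2\re w+2D(r))}{(\re w)^2+r^2}\,dr\le4q(z)\,(2\pi+4+4F(R)).
$$
This proves the claim.

For fixed $z$ we have $F_z(\infty)<\infty$, whereas $F(R)\to\infty$. By dominated convergence, the right side of (\ref{low}) tends to $0$. This is a contradiction.

\medskip
\noindent(ii) The idea is to use the phases $\langle z_j,X_t\rangle$ as the hands of a clock, each turning about ten times as fast as the previous one.

Since ${\cal I}_{1/2}<\infty$, Fubini's theorem gives $\omega\in[1,10]$ such that $\sum_j(10^{-j}D(2\pi\omega10^j))^{1/2}<\infty$. Put $h_j=10^{-j}/\omega$. We can then choose $z_j\in\R^n$ such that
$$
\chi_j:=\psi(z_j)+2\pi i/h_j\quad\mbox{satisfies}\quad\sum_j\sqrt{h_j|\chi_j|}<\infty .
$$
Let $\vartheta_j$ be independent uniform variables on $[0,1)$, independent of $X$. Let $\theta_j(x)\in[-1/2,1/2)$ be the representative of $\vartheta_j+\langle z_j,x\rangle/2\pi$ modulo $1$. For a large integer $J$, define
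$$
K_\vartheta=\{x:\ |10\,\theta_j(x)-\theta_{j+1}(x)|\le1/2\ \mbox{ for all }j\ge J\}.
$$
On $K_\vartheta$ we have $|\theta_j|\le1/10$ for all $j\ge J$.

For $l\in\{j,j+1\}$, let $\Delta_{j,l}$ be the supremum over $t\le h_j$ of the distance from $\langle z_l,X_t\rangle/2\pi-t/h_l$ to the integers. The process $\exp(i\langle z_l,X_t\rangle-2\pi it/h_l+t\chi_l)$ is a martingale with second moment $e^{2t\re\chi_l}$. Doob's inequality gives $E[\Delta_{j,l}]\le C\sqrt{h_l|\chi_l|}$. So $\varepsilon_j:=10\Delta_{j,j}+\Delta_{j,j+1}$ has summable expectations. Choose $J$ with $22\sum_{j\ge J}E[\varepsilon_j]\le1/20$.

Now start the process at an arbitrary point $x$. We define stopping times $S_j$, for the filtration of $X$ with initial data $\vartheta$, and intervals $U_j=[S_j,S_j+5h_{j+1}]$. Put $S_J=0$. Given $S_j$, let $u=\theta_j(X_{S_j})$ and $v=\theta_{j+1}(X_{S_j})$. If $u\notin[-0.3,-0.2]$, stop. Otherwise choose an integer $m$ with $|10u-v+m|\le1/2$, and put
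$$
S_{j+1}=S_j+(m-v-1/4)h_{j+1}.
$$
Since $1.5\le m-v\le3.5$, the interval $U_{j+1}$ lies in the interior of $U_j$.

Let $\varepsilon_j'$ be $\varepsilon_j$ computed from the increments of $X$ after $S_j$. Call step $j$ \emph{good} if
$$
\varepsilon'_j<1/20\qquad\mbox{and}\qquad\varepsilon'_j<1/2-|10u-v+m|.
$$
The variables $S_j$ and $u$ depend only on $X$ and $\vartheta_J,\dots,\vartheta_j$. Given these, $v$ is uniform. So, given that step $j$ is performed, $1/2-|10u-v+m|$ is uniform on $[0,1/2]$. It is independent of $\varepsilon'_j$ by the strong Markov property. Hence step $j$ is performed and is not good with probability at most $22E[\varepsilon_j]$.

Suppose that step $j$ is good, and let $t=S_j+rh_{j+1}\in U_j$. Then
$$
\theta_j(X_t)=u+r/10+\eta,\qquad\theta_{j+1}(X_t)=v+r-m'+\eta',
$$
where $m'$ is an integer and $10|\eta|+|\eta'|\le\varepsilon'_j$. Thus
$$
10\,\theta_j(X_t)-\theta_{j+1}(X_t)=10u-v+m'+10\eta-\eta'.
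$$
By goodness, the $j$-th condition defining $K_\vartheta$ holds at $X_t$ if and only if $m'=m$. The interval $U_{j+1}$ is given by $|v+r-m|\le1/4$. We draw three conclusions.
\begin{itemize}
\item For $t\in U_{j+1}$ we have $m'=m$, so the $j$-th condition holds.
\item We have $\theta_{j+1}(X_{S_{j+1}})\in[-0.3,-0.2]$, so the construction continues.
\item If $t\in U_j$ and $X_t\in K_\vartheta$, then $m'=m$ and $|v+r-m|\le1/10+1/20$. Hence $t\in U_{j+1}$.
\end{itemize}

The first step is performed with probability $1/10$. So with probability at least $1/20$, all steps are performed and good. On this event, $X$ visits $K_\vartheta$ exactly once during $U_J$, namely at the common point of the intervals $U_j$. This point is interior to $U_J$.

The bound $1/20$ holds for every $x$. By Fubini's theorem, there is a fixed sequence $\vartheta$ for which this event has positive $P^x$-probability for all $x$ in a set of positive measure. By (F1), the points of $K_\vartheta$ that are not regular for $K_\vartheta$ form a semipolar set that is not essentially polar. \qed

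\subsection{Proof of Theorem \ref{t3}}

(i) Let $X^{(1)}$ have exponent $-iz+\int(1-\cos zx)\mu(dx)$, where
$$
\mu(dx)=\frac{1_{\{|x|<e^{-2}\}}\,dx}{x^2\log(1/|x|)\,(\log\log(1/|x|))^2}.
$$
The measure $\mu$ is infinite and absolutely continuous, so there are transition densities \cite[Theorem 27.7]{Sa99}. The process has bounded variation and nonzero drift, so it fails (H) \cite[Proposition 5.3]{HSW21}. Integrating over $|x|<1/|z|$ gives $\re\psi(z)\ge c|z|/(\log|z|(\log\log|z|)^2)$ for large $|z|$. Since $\im\psi(z)=-z$, we get
\begin{equation}\label{D1}
D^{(1)}(s)/s\ge c/(\log s\,(\log\log s)^2)\qquad\mbox{for large }s.
\end{equation}
Hence ${\cal I}_p=\infty$ for every $p<1$.

\medskip
\noindent(ii) We use jumps on nested lattices, as Sun does in \cite{S1,S2}, and add a tuned amount of symmetric noise. Put
$$
\lambda_j=(j!)^{10},\qquad\tau_j=1/\lambda_{j+1},\qquad p_j=\lambda_{j+1}^2,\qquad a_j=1/(p_1\cdots p_j),
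$$
$$
m_j=p_j\lambda_j,\qquad M_j=m_j\tau_j=\lambda_j\lambda_{j+1},\qquad r_j=m_j^2\tau_j/j^2 .
$$
Let $N_j$ be Poisson processes of rates $m_j$, and let $W_j$ be simple symmetric random walks with jump rates $r_j$, all independent. Let $j_0$ be a large integer, chosen in Step 2. All sums below run over indices at least $j_0$. Define
$$
X=X^{(2)}=N+W,\qquad N=\sum_ja_jN_j,\qquad W=\sum_ja_jW_j .
$$
Since $\sum_j(m_j+r_j)a_j<\infty$, this is a L\'evy process, with
$$
\psi(z)=\sum_j\left[m_j(1-e^{ia_jz})+r_j(1-\cos a_jz)\right].
$$
For $1/a_{j-1}\le|z|\le1/a_j$, we have $\re\psi(z)\ge cr_j/p_j^2=c\lambda_j^2\tau_j/j^2$, while $\log|z|=O(j^2\log j)$. Thus $\re\psi(z)/\log|z|\to\infty$, and $X$ has smooth transition densities by Fourier inversion.

\medskip
\noindent\emph{Step 1: the size of $D$.} Take $z=2\pi k/a_{j-1}$, where $k$ is an integer and $1\le k\le\lambda_{j+1}/\lambda_j$. The terms of $\psi(z)$ with index less than $j$ vanish. The $j$-th term is $-2\pi ik\lambda_j+O(k^2\lambda_j^2\tau_j/j^2)$. The later terms add up to $O(1)$. Hence
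$$
\sqrt{D(2\pi k\lambda_j)}\le Ck\lambda_j\sqrt{\tau_j}/j .
$$
For $\lambda_j\le s<\lambda_{j+1}$, write $s=\sum_{l\le j}k_l\lambda_l+O(1)$ with integers $0\le k_l<\lambda_{l+1}/\lambda_l$. By (\ref{sub}), $\sqrt{D(2\pi s)}\le C(s\sqrt{\tau_j}+\sqrt{\lambda_j})/j$. That is,
$$
\frac{D(2\pi s)}{s}\le\frac C{j^2}\left(\frac s{\lambda_{j+1}}+\frac{\lambda_j}s\right).
$$
So ${\cal I}_p\le C_p\sum_jj^{-2p}<\infty$ for $p>1/2$. Also $D^{(2)}(s)/s=O((\log\log s/\log s)^2)$. Together with (\ref{D1}), this gives $D^{(2)}=o(D^{(1)})$.

\medskip
\noindent\emph{Step 2: typical displacements.} Put $\|y\|_\ell=d_{TV}(W_{\ell/2},\,y+W_{\ell/2})$. This function of $y$ is even, subadditive and lower semicontinuous. The law of $W_j(s)$ is symmetric and unimodal, so
$$
\|a_j\|_\ell\le P(W_j(\ell/2)=0)\le\sqrt{2/(r_j\ell)}.
$$
Since $W$ is symmetric, conditioning on the Poisson parts gives
\begin{equation}\label{tv}
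d_{TV}(x+X_{\ell/2},\,x'-X_{\ell/2})\le E\|x'-x-N_\ell\|_\ell .
\end{equation}

Define
$$
g(t)=\sum_ja_j\lfloor m_jt\rfloor,\qquad{\cal T}=\{t\in[0,1]:\ m_jt-\lfloor m_jt\rfloor\ge j^{-2}\mbox{ for all }j\ge j_0\}.
$$
Then $|{\cal T}|\ge1/2$. For $t,t'\in{\cal T}$,
$$
\big|\lfloor m_jt'\rfloor-\lfloor m_jt\rfloor-m_j(t'-t)\big|\le j\sqrt{m_j|t'-t|}.
$$
Indeed, the left side is less than $1$, and the two integer parts agree if $m_j|t'-t|<j^{-2}$.

We claim that $j_0$ can be chosen so that, for $t,t'\in{\cal T}$ and $j\ge j_0$,
\begin{align}
E\|g(t')-g(t)-N_\ell\|_\ell&\le\tfrac1{100}&&\mbox{if }\ell=t'-t>0,\label{A}\\
E\|g(t')-g(t)+a_jM_j-N_\ell\|_\ell&\le\tfrac1{100}&&\mbox{if }|t'-t|\le\tau_j/2,\ \ell=t'-t+\tau_j.\label{B}
\end{align}
In (\ref{A}), the coefficient of $a_l$ is an integer whose mean absolute value is at most $(l+1)\sqrt{m_l\ell}$. So the left side is at most $\kappa:=\sum_l(l+1)\sqrt{2m_l/r_l}$.

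In (\ref{B}), the expression inside $\|\cdot\|_\ell$ equals $\sum_la_le_l-\sum_{l>j}a_{l-1}\lambda_l\tau_j$, where
$$
e_l=\lfloor m_lt'\rfloor-\lfloor m_lt\rfloor-N_l(\ell)+m_l\tau_j1_{\{l\ge j\}}.
$$
The numbers $e_l$, and $\lambda_l\tau_j$ for $l>j$, are integers. Moreover, $E|e_l|\le(l+1)\sqrt{m_l\ell}+m_l\tau_j1_{\{l<j\}}$. Since $\ell\ge\tau_j/2$, the left side of (\ref{B}) is at most
$$
\kappa+2\sum_{l<j}l\sqrt{\tau_j/\tau_l}+2\sum_{l>j}\lambda_l/\sqrt{r_{l-1}}.
$$
All three terms tend to $0$ as $j_0\to\infty$, uniformly in $j\ge j_0$. This proves the claim.

\medskip
\noindent\emph{Step 3: a packing argument.} Suppose that $X$ fails (H). As $X$ has densities, Lemma \ref{l3} provides $h_0$ and sets $G_h$. Fix $J\ge\max(j_0,10^6)$ with $\tau_J\le h_0$. Let $J'>J$, and let $h\le\tau_{J'}/(2J'^4)$ be small. For
$$
k=(k_J,\dots,k_{J'})\in{\cal K}:=\prod_{j=J}^{J'}\{0,\dots,j^3-1\},
$$
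put $\gamma(k)=\sum_{j=J}^{J'}a_jM_jk_j/j^3$. Note that $j^3$ divides $M_j$, and that
$$
\|a_jM_j/j^3\|_\ell\le j^{-2}\sqrt{2\tau_j/\ell},\qquad\sum_{l>j}l\sqrt{\tau_l}\le j^{-2}\sqrt{\tau_j}.
$$
So if $k,k'$ agree at all indices less than $j$, and $b\ge1$ is an integer, then
\begin{align}
\|\gamma(k')-\gamma(k)\|_\ell&\le2bj^{-2}\sqrt{2\tau_j/\ell}&&\mbox{if }|k'_j-k_j|=b,\label{C}\\
\|\gamma(k')-\gamma(k)-a_jM_j\|_\ell&\le2bj^{-2}\sqrt{2\tau_j/\ell}&&\mbox{if }k'_j-k_j=j^3-b.\label{Dd}
\end{align}

Fix $x\in\R$ and an interval $U$ of length $h_0$. Let
$$
{\cal E}=\{(t,k)\in({\cal T}\cap U)\times{\cal K}:\ x+g(t)+\gamma(k)\in G_h\}.
$$
By Lemma \ref{l3} and (\ref{tv}), any $y,y'\in G_h$ satisfy $E\|y'-y-N_\ell\|_\ell\ge1/50$ for $2h\le\ell\le2h_0$. Combine this with (\ref{A})--(\ref{Dd}). For $(t,k),(t',k')\in{\cal E}$, we obtain:
\begin{itemize}
\item[(a)] if $k=k'$, then $|t-t'|\le2h$;
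\item[(b)] in the situation of (\ref{C}), $|t-t'|\le8\cdot10^4\,b^2j^{-4}\tau_j$;
\item[(c)] in the situation of (\ref{Dd}), $|t-t'|\le\tau_j/2$ implies $b\ge j^2/400$.
\end{itemize}

Fix $k_J,\dots,k_{j-1}$. We claim that more than $j^2/1000$ of the $j^3$ possible values of $k_j$ do not occur in ${\cal E}$ with this beginning. Suppose that the number $q$ of missing values is at most $j^2/1000$. List the values that occur in increasing order, and choose a point of ${\cal E}$ for each. The successive gaps $b_i$ in this list satisfy $\sum_ib_i^2\le2j^3+2q^2$. By (b), the times of the first and last chosen points differ by at most
$$
8\cdot10^4\,(2/j+2\cdot10^{-6})\,\tau_j\le\tau_j/2 .
$$
Their $j$-th coordinates differ by $j^3-b$, where $1\le b\le q+1<j^2/400$. This contradicts (c) and proves the claim.

It follows that the proportion of $k\in{\cal K}$ that occur in ${\cal E}$ is at most
$$
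\Pi_{J'}:=\prod_{j=J}^{J'}\left(1-\frac1{1000j}\right).
$$
By (a), ${\cal E}$ has measure at most $2h\Pi_{J'}$ for the product of $dt$ and the uniform law on ${\cal K}$. Now sum over $\lceil1/h_0\rceil$ intervals $U$ that cover $[0,1]$, and integrate in $x$. The functions $g$ and $\gamma$ and the sets $G_h$ are uniformly bounded, so only a fixed bounded range of $x$ contributes. We get
$$
ch/2\le|G_h|\,|{\cal T}|\le Ch\,\Pi_{J'},
$$
with $c$ and $C$ independent of $J'$ and $h$. But $\Pi_{J'}\to0$ as $J'\to\infty$. Hence $X^{(2)}$ satisfies (H). \qed

\subsection{Proof of Proposition \ref{p1}}

For $j\ge1$, let $W_j$ be independent simple symmetric random walks with jump rates $r_j=4^{j+1}$. Put $X=\sum_j16^{-j^2}W_j$. The map $(n_j)\mapsto\sum_j16^{-j^2}n_j$ is continuous and injective on the compact set of integer sequences with $|n_j|\le r_j$. Let $F$ be the image of the set of such sequences for which
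$$
\lim_{m\to\infty}m^{-2}\sum_{j\le m^2}n_j^2/r_j=1 .
$$
Then $F$ is a Borel set.

The processes $W_j(t)^2/r_j-t$ are independent martingales, with variance at most $9$ at $t=2$. By Doob's inequality and the Borel-Cantelli lemma, a.s.\ $m^{-2}\sum_{j\le m^2}W_j(t)^2/r_j\to t$ uniformly on $[0,2]$. Also, with probability at least $1-\sum_j2/r_j=5/6$, we have $|W_j(t)|\le r_j$ for all $j$ and all $t\le2$. On the intersection of these events, the only visit of $X$ to $F$ during $(0,2]$ occurs at time $1$. By (F1), $X$ fails (H). \qed

\end{document}
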